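\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\orb}{\mathcal O}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Simple Linear Loops: Algebraic Invariants by Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ait El Manssour, Kenison, Shirmohammadi, and Varonka showed that the strongest algebraic invariant of a rational linear loop can be computed in polynomial space, and in polynomial time when the number of variables is fixed. We give a short and elementary proof of their theorem.

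Our algorithm evaluates all monomials up to a prescribed degree on the first states of the loop and outputs the kernel of the resulting matrix. It works with integers throughout. Its correctness rests on a degree bound, which we prove from the pigeonhole principle and a congruence modulo one small prime. The proof needs no algorithm for Jordan forms, no decision procedure for the reals, and no appeal to Masser's bound on multiplicative relations. The output generates the whole ideal of polynomial invariants.
\end{abstract}

\section{Introduction}

Polynomial equations that hold at every iteration of a loop are a standard means of proving that the loop is safe. For programs with affine assignments, the equations of any given degree can be found by linear algebra~\cite{Karr,MOS}. The ideal of all such equations is also computable~\cite{DJK,HOPW}, but the known complexity bounds are very large, even for invertible updates~\cite{NPSSW}.

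Much more is known for a \emph{simple linear loop}
\[
\bm x\leftarrow\bm\alpha;\quad \texttt{while true do } \bm x\leftarrow M\bm x .
\]
We denote this loop by $\langle M,\bm\alpha\rangle$ and call it \emph{rational} if $M\in\Q^{d\times d}$ and $\bm\alpha\in\Q^d$. Its \emph{orbit} is $\orb=\{M^n\bm\alpha:n\in\N\}$, and its \emph{strongest algebraic invariant} is the Zariski closure $\overline\orb$. The following is the main result of Ait El Manssour, Kenison, Shirmohammadi, and Varonka~\cite[Theorem~1.1]{AKSV}.

\begin{theorem}\label{thm:main}
Given a rational loop $\langle M,\bm\alpha\rangle$ with orbit $\orb$, one can compute in polynomial space a set of polynomials whose zero set is $\overline\orb$. For each fixed dimension $d$, one can do so in polynomial time.
\end{theorem}

The proof in~\cite{AKSV} constructs the equations from the eigenvalues of $M$. It computes a Jordan decomposition over the algebraic numbers and normalises it by two further changes of basis. It then finds the multiplicative relations among the eigenvalues, using Masser's bound~\cite{Masser} and the existential theory of the reals. Four families of equations are assembled from these data, and a Galois-theoretic argument converts them into rational equations in additional variables.

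This paper gives a proof in which none of these objects is computed. The algorithm solves one linear system, and the eigenvalues serve only to bound the size of that system. We also obtain a little more than Theorem~\ref{thm:main} states. The output consists of polynomials in the program variables alone, with integer coefficients, that generate the ideal of all polynomials vanishing on $\orb$.

Section~\ref{sec:overview} fixes conventions and discusses earlier work. The whole proof is in Section~\ref{sec:proof}. The later sections give examples and an application to invariant verification.

\section{Overview of Results}\label{sec:overview}

We regard the field $\Qbar$ of algebraic numbers as a subfield of $\mathbb C$. For an integer vector $\bm u$ we write $\bm\lambda^{\bm u}=\prod_i\lambda_i^{u_i}$, and we put $0^0=1$.

\medskip\noindent\textbf{Algebraic Geometry.}
For $X\subseteq\Qbar^d$, let $I(X)\subseteq\Qbar[x_1,\dots,x_d]$ be the ideal of polynomials vanishing on $X$. For a set $S$ of polynomials, let $V(S)\subseteq \Qbar^d$ be its zero set. By definition $\overline X=V(I(X))$, so any generating set of $I(X)$ defines $\overline X$.

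\medskip\noindent\textbf{Simple Linear Loops.}
Fix a rational loop $\langle M,\bm\alpha\rangle$ of dimension $d\ge1$. Let $h$ be the least common denominator of its entries. Let $\ell\ge1$ be the least integer such that $h$ and all entries of $hM$ and $h\bm\alpha$ have absolute value at most $2^\ell$. We state all bounds in terms of
\[
k:=6d(d+\ell)\ \ge 12,
\]
which is polynomial in the size of the loop.

\medskip\noindent\textbf{Complexity Theory.}
As usual, space bounds refer to the work tape, and the output tape is write-only. Example~\ref{ex:long} shows that the defining polynomials, written out in full, can be exponentially long. Space-bounded computations compose, since the second can recompute each bit of the output of the first when it is needed.

Let $\NC$ be the class of functions computed by logspace-uniform Boolean circuits of polynomial size and polylogarithmic depth. It is closed under composition and under polynomially many parallel calls. We use one result from complexity theory.

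\begin{fact}[\cite{Berkowitz,BCP,Borodin}]\label{fact:nc}
The sum and the product of a list of integer matrices, and the characteristic polynomial of an integer matrix, are computable in $\NC$. Every function in $\NC$ is computable in polynomial time, and is also computable in polylogarithmic space.
\end{fact}

\medskip\noindent\textbf{Number Theory.}
The algebraic integers form a ring, and a root of an algebraic integer is an algebraic integer. An algebraic integer whose conjugates all have modulus less than $1$ is zero, because its norm is an integer. The $k$th prime is at most $k^2$ for $k\ge2$. The sequences $(n^j\lambda^n)_{n\in\N}$, for distinct pairs $(j,\lambda)$ with $j\in \N$ and $\lambda\ne0$, are linearly independent.

We also use Dirichlet's form of the pigeonhole principle: for $\bm\zeta\in\mathbb R^r$ and an integer $Q\ge1$, there are an integer $1\le q\le Q^r$ and a vector $\bm v\in\Z^r$ with $\norm{\bm v-q\bm\zeta}_\infty<1/Q$.

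\subsection{Invariant Generation by Interpolation}

The core of the proof is the following degree bound.

\begin{proposition}\label{prop:degree}
The ideal $I(\orb)$ is generated by polynomials of degree at most $D:=k^{7d^2}$.
\end{proposition}

In suitable coordinates, and after finitely many states are discarded, the ideal is generated by binomials that record multiplicative relations $\bm\lambda^{\bm u}=1$ among eigenvalues. We show that a long relation $\bm u$ always splits into two shorter ones. Dirichlet's principle gives a shorter vector $\bm w$ very close to the segment from $\bm 0$ to $\bm u$, and lets us arrange that $\bm\lambda^{\bm w}\equiv1$ modulo a small prime $p$. Closeness to the segment makes $\bm\lambda^{\bm w}-1$ too small to be a nonzero multiple of $p$. Hence $\bm w$ is a relation too.

Given Proposition~\ref{prop:degree}, the generators form the kernel of an integer matrix of order at most $(D+1)^d$. This order is singly exponential in general and polynomial for fixed $d$. Fact~\ref{fact:nc} then gives both bounds in Theorem~\ref{thm:main}.

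\medskip\noindent\textbf{Related Work: Invariant Generation.}
The plan of combining a degree bound with linear algebra is not new. The linear algebra goes back to Karr~\cite{Karr} and M\"uller-Olm and Seidl~\cite{MOS}. Moreno Maza and Xiao~\cite{MX} find invariants by interpolating on reachable states, and Nosan et al.~\cite{NPSSW} prove a degree bound for matrix groups using Masser's theorem. Closest to this paper is a remark in~\cite[Section~2.1]{AKSV}: the structure theory of Galuppi and Stanojkovski~\cite{GS} yields an exponential degree bound, and hence an exponential-space algorithm. We prove a degree bound directly and observe that polynomial space then suffices. Running parallel linear algebra on exponentially large matrices is a familiar device in elimination theory~\cite{Ierardi}, and the passage to a Gram matrix in Lemma~\ref{lem:kernel} follows~\cite{IMR}.

It is noted in~\cite{AKSVW} that Combot's algorithm for multiplicative relations~\cite{Combot} makes the construction of~\cite{AKSV} run in polynomial time. That refinement keeps the original construction and concerns its compressed description of the closure. By Example~\ref{ex:long} it has no analogue for polynomials written out in full, and we do not address it.

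\medskip\noindent\textbf{Related Work: Multiplicative Relations.}
The link between relations among recurrence sequences and binomial ideals is standard~\cite{DJK,KZ}. So is the reduction of a binomial by splitting its exponent vector without changing signs~\cite{Graver,Sturmfels}. Loxton and van der Poorten~\cite{LvdP} and Masser~\cite{Masser} obtain short relations by combining the geometry of numbers with lower bounds for heights. Section~\ref{sec:split} follows their strategy, but replaces the height bounds by a congruence argument modelled on Minkowski's proof that the congruence subgroups of $\mathrm{GL}_d(\Z)$ of level at least $3$ are torsion-free~\cite{Minkowski}.

\section{The Invariant Ideal of a Linear Loop}\label{sec:proof}

We split long relations in Section~\ref{sec:split}, deduce the degree bound in Section~\ref{sec:degree}, and give the algorithm in Section~\ref{sec:complexity}.

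\subsection{Splitting a Long Multiplicative Relation}\label{sec:split}

Let $\lambda_1,\dots,\lambda_r$ be nonzero eigenvalues of $M$, not necessarily distinct, where $1\le r\le d$.

\begin{lemma}\label{lem:near}
There is an integer $1\le m\le k^{2d}$ with the following property. If $\bm u\in\Z^r$, $\bm w\in m\Z^r$ and $t\in\Q$ satisfy $\bm\lambda^{\bm u}=1$ and $\norm{\bm w-t\bm u}_1\le 1/k$, then $\bm\lambda^{\bm w}=1$.
\end{lemma}

\begin{proof}
Remove all factors $x$ from $\det(hx\,\mathrm{Id}-hM)$ to obtain $\chi=\chi_0+\dots+\chi_ex^e\in\Z[x]$, with $\chi_0\chi_e\ne0$. Its roots are the nonzero eigenvalues of $M$. Its coefficients have absolute value at most $((d+1)2^\ell)^d\le H:=2^{k/6}$. Put
\[
c:=30\,|\chi_0\chi_e|\,H\le 30\cdot 2^{k/2}\le 2^k .
\]
For every root $\lambda$ of $\chi$, the numbers $c\lambda$ and $c\lambda^{-1}$ are algebraic integers, and $|\lambda^{\pm1}|\le 1+H\le c$ by Cauchy's bound. Thus, for $\bm z\in\Z^r$ and every integer $s\ge\norm{\bm z}_1$,
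\begin{equation}\label{eq:size}
c^s\bm\lambda^{\bm z}\text{ is an algebraic integer, and all conjugates of }\bm\lambda^{\bm z}\text{ have modulus at most }c^s .
\end{equation}

Since $c\le2^k$, one of the first $k$ primes does not divide $c$. Call it $p$, so that $7\le p\le k^2$. As $p\nmid\chi_0\chi_e$, the ring $\mathbb F_p[x]/(\chi)$ has $p^e$ elements and $x$ is a unit in it. Let $m\le p^e\le k^{2d}$ be the order of this unit. Let $R$ be the ring obtained by adjoining $1/c$ to the algebraic integers. Each $\lambda_i$ is a unit of $R$, and $\lambda_i^m\equiv1\pmod{pR}$ because $x^m-1\in p\,\Z[x]+\chi\,\Z[x]$.

Now take $\bm u,\bm w,t$ as in the statement. Put
\[
\xi:=\bm\lambda^{\bm w},\qquad \theta:=c^{1/k}\le2,\qquad \gamma:=\frac{\theta(\xi-1)}{p}.
\]
Since $\bm w\in m\Z^r$, we have $\xi\equiv1\pmod{pR}$, and so $\gamma\in R$.

Choose an integer $s\ge1$ with $st\in\Z$. The integer vector $\bm z:=ks(\bm w-t\bm u)$ satisfies $\norm{\bm z}_1\le s$, and $\bm\lambda^{\bm u}=1$ gives
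\[
\xi^{ks}=\bm\lambda^{\bm z},\qquad (\theta\xi)^{ks}=c^s\bm\lambda^{\bm z}.
\]
By~\eqref{eq:size}, the number $\theta\xi$ is an algebraic integer, and all conjugates of $\xi$ have modulus at most $\theta\le 2$.

It follows that $p\gamma=\theta\xi-\theta$ is an algebraic integer. So is $c^i\gamma$ for some $i\in\N$, as $\gamma\in R$. Since $p$ and $c$ are coprime, $\gamma$ is an algebraic integer. Its conjugates have modulus at most $2(2+1)/7<1$. Hence $\gamma=0$, that is, $\xi=1$.
\end{proof}

Given $\bm j\in\{0,\dots,d-1\}^r$, define the lattice
\begin{equation}\label{eq:L}
L:=\{\bm u\in\Z^r:\ \bm\lambda^{\bm u}=1\ \text{ and }\ \bm j\cdot\bm u=0\},
\end{equation}
and put $B:=k^{6d^2}$.

\begin{lemma}\label{lem:split}
For every $\bm u\in L$ with $\norm{\bm u}_\infty>B$, there is $\bm w\in L\setminus\{\bm0,\bm u\}$ such that each $w_i$ lies in the closed interval with endpoints $0$ and $u_i$.
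\end{lemma}

\begin{proof}
Let $U:=\norm{\bm u}_\infty$ and take $m$ from Lemma~\ref{lem:near}. Apply Dirichlet's principle to $\bm u/U$ with $Q=dkm$, obtaining $q$ and $\bm v$. Put $\bm w:=m\bm v$ and $t:=mq/U$. Then
\[
\norm{\bm w-t\bm u}_\infty<\frac1{dk}
\qquad\text{and}\qquad
0<mq\le k^{2d}\bigl(k^{2d+2}\bigr)^d\le B<U .
\]
In particular $\norm{\bm w-t\bm u}_1\le1/k$, so $\bm\lambda^{\bm w}=1$ by Lemma~\ref{lem:near}. The integer $\bm j\cdot\bm w=\bm j\cdot(\bm w-t\bm u)$ has absolute value at most $d/k<1$, so it is zero. Thus $\bm w\in L$.

Since $0<t<1$, the number $tu_i$ lies between the integers $0$ and $u_i$. The same holds for $w_i$, which is an integer at distance less than $1$ from $tu_i$. Finally, choose $i$ with $|u_i|=U$. Then $tu_i=\pm mq$ is an integer, so it equals $w_i$. Hence $0<|w_i|<U$, and $\bm w\notin\{\bm0,\bm u\}$.
\end{proof}

\subsection{Bounding the Degree of the Generators}\label{sec:degree}

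\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Put $\bm\beta:=M^d\bm\alpha$ and $\orb':=\{M^n\bm\beta:n\in\N\}$. We first show that $I(\orb')$ is generated in degree at most $dB$. This is clear if $\bm\beta=\bm0$, so assume that $\bm\beta\ne\bm0$.

\smallskip\noindent\emph{Coordinates.}
Let $\mu$ be the monic polynomial of least degree with $\mu(M)\bm\beta=\bm0$, and let $r\le d$ be its degree. The matrix $M$ is invertible on the image of $M^d$, so the roots of $\mu$ are nonzero eigenvalues of $M$. For each linear form $y$ on $\Qbar^d$, the sequence $(y(M^n\bm\beta))_n$ satisfies the linear recurrence with characteristic polynomial $\mu$. Every solution of this recurrence arises in this way, since $\bm\beta,\dots,M^{r-1}\bm\beta$ are linearly independent.

The solution space has a basis of $r$ sequences $(n^{j_i}\lambda_i^n)_n$, with $\mu(\lambda_i)=0$ and $0\le j_i<d$. Lift this basis to forms $y_1,\dots,y_r$, and add a basis $y_{r+1},\dots,y_d$ of the forms that give the zero sequence. In the linear coordinates $y_1,\dots,y_d$ we have
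\[
M^n\bm\beta=(n^{j_1}\lambda_1^n,\ \dots,\ n^{j_r}\lambda_r^n,\ 0,\dots,0)\qquad(n\in\N).
\]
A linear change of coordinates preserves degrees, so we may work in these coordinates.

\smallskip\noindent\emph{Binomials.}
For $\bm a\in\N^r$, the monomial $\bm y^{\bm a}$ takes the value $n^{\bm j\cdot\bm a}(\bm\lambda^{\bm a})^n$ at $M^n\bm\beta$. Two exponents give the same sequence exactly when they are congruent modulo the lattice $L$ in~\eqref{eq:L}, and distinct sequences of this form are linearly independent. So a polynomial in $y_1,\dots,y_r$ vanishes on $\orb'$ exactly when its coefficients sum to zero on each coset of $L$. Therefore $I(\orb')$ is generated by $y_{r+1},\dots,y_d$ and the binomials
\[
\bm y^{\bm a}-\bm y^{\bm b}\qquad(\bm a,\bm b\in\N^r,\ \bm a-\bm b\in L).
\]

We show, by induction on $\norm{\bm a-\bm b}_1$, that each of these lies in the ideal generated by those of degree at most $dB$. If $\norm{\bm a-\bm b}_\infty\le B$, then cancelling the common factor of the two monomials leaves such a binomial of degree at most $dB$. Otherwise Lemma~\ref{lem:split}, applied to $\bm a-\bm b$, gives $\bm w\in L$ such that $\bm b+\bm w$ lies coordinatewise between $\bm b$ and $\bm a$ and differs from both. Then $\bm b+\bm w\in\N^r$, and the induction hypothesis applies to both terms on the right of
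\[
\bm y^{\bm a}-\bm y^{\bm b}=(\bm y^{\bm a}-\bm y^{\bm b+\bm w})+(\bm y^{\bm b+\bm w}-\bm y^{\bm b}).
\]

\smallskip\noindent\emph{The first $d$ states.}
Adding a point $\bm z$ to a set $X$ raises the degree of the generators by at most one. Indeed, let $f_1,\dots,f_s$ generate $I(X)$. If they all vanish at $\bm z$, the ideal does not change. Otherwise, after taking linear combinations, we may assume that $f_1(\bm z)=1$ and $f_i(\bm z)=0$ for $i\geq 2$. Then $\sum_i g_if_i$ vanishes at $\bm z$ exactly when $g_1$ does. So $I(X\cup\{\bm z\})$ is generated by $f_2,\dots,f_s$ and $(x_1-z_1)f_1,\dots,(x_d-z_d)f_1$.

The orbit $\orb$ is the union of $\orb'$ and at most $d$ points. Hence $I(\orb)$ is generated in degree at most $dB+d\le kB\le D$.
\end{proof}

\subsection{Computational Complexity}\label{sec:complexity}

\begin{lemma}\label{lem:kernel}
Given an integer matrix $E$, one can compute in $\NC$ an integer matrix whose columns span the kernel of $E$ over $\Qbar$.
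\end{lemma}

\begin{proof}
The real symmetric matrix $G:=E^{\mathsf T}E$ is diagonalisable. It has the same rank as $E$, and hence the same kernel. Write its characteristic polynomial as $x^sg(x)$ with $g(0)\ne0$. The matrix $g(G)$ acts as the nonzero scalar $g(0)$ on $\ker G$ and annihilates the other eigenspaces. Its columns therefore span $\ker E$, and it is computable in $\NC$ by Fact~\ref{fact:nc}.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal P$ be the space of polynomials over $\Qbar$ of degree at most $D$, and let $N\le(D+1)^d$ be its dimension. The substitution $T\colon f(\bm x)\mapsto f(M\bm x)$ is a linear endomorphism of $\mathcal P$, and $f(M^n\bm\alpha)=(T^nf)(\bm\alpha)$. By the Cayley--Hamilton theorem, a polynomial $f\in\mathcal P$ vanishes on $\orb$ as soon as it vanishes at $M^n\bm\alpha$ for $0\le n<N$. In the monomial basis, $I(\orb)\cap\mathcal P$ is therefore the kernel of the $N\times N$ integer matrix $E$ with entries
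\begin{equation}\label{eq:E}
E_{n,\bm a}:=h^{(n+1)D}\,(M^n\bm\alpha)^{\bm a}
=h^{(n+1)(D-\norm{\bm a}_1)}\bigl((hM)^n\,h\bm\alpha\bigr)^{\bm a},
\end{equation}
where $0\le n<N$ and $\bm a\in\N^d$ satisfies $\norm{\bm a}_1\le D$.

The algorithm forms $E$, applies Lemma~\ref{lem:kernel}, and prints the resulting columns as polynomials. By Proposition~\ref{prop:degree} these polynomials generate $I(\orb)$, so their zero set is $\overline\orb$.

For the complexity, let $W$ be the string that lists $h$, $hM$, $h\bm\alpha$, and all $N$ exponent vectors $\bm a$ in unary. It has length $k^{O(d^3)}$. It can be printed in time $k^{O(d^3)}$ using space polynomial in $k$. By~\eqref{eq:E}, Fact~\ref{fact:nc} and Lemma~\ref{lem:kernel}, the output is an $\NC$ function of $W$. So the output is computable in space polynomial in $k+\log|W|$, which is polynomial in the size of the loop. It is also computable in time $k^{O(d^3)}$, which is polynomial for fixed~$d$.
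\end{proof}

\section{Worked Examples}

The first example shows why we split relations instead of choosing a basis of $L$.

\begin{example}\label{ex:cubic}
Consider the loop with
\[
M=2\begin{pmatrix}1&3&3&1\\0&1&2&1\\0&0&1&1\\0&0&0&1\end{pmatrix},\qquad
\bm\alpha=\begin{pmatrix}0\\0\\0\\1\end{pmatrix},\qquad\text{so that}\qquad
M^n\bm\alpha=\begin{pmatrix}n^32^n\\n^22^n\\n2^n\\2^n\end{pmatrix}.
\]
For $\bm\lambda=(2,2,2,2)$ and $\bm j=(3,2,1,0)$, the lattice $L$ has basis $(0,1,-2,1)$, $(1,0,-3,2)$. The associated binomials $x_2x_4-x_3^2$ and $x_1x_4^2-x_3^3$ both vanish at $(0,1,0,0)$. This point is not in $\overline\orb$, because the invariant $x_1x_3-x_2^2$ does not vanish there.

Up to sign, these two binomials are the equations $S_{2,i}$ listed in~\cite[Section~3.2]{AKSV} for such a block, so that list has to be supplemented. Interpolation finds the missing equation, as it finds every invariant of degree at most $D$.\hfill$\blacktriangleleft$
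\end{example}

The second example shows that exponential degree and exponential output length are both unavoidable.

\begin{example}\label{ex:long}
Let $d\ge2$, let $p_1,\dots,p_{d-1}$ be the first $d-1$ primes, and put $p_0=p_d=1$. Take $M$ diagonal with entries $\lambda_i=p_{i-1}^2p_i$, and take $\bm\alpha=(2,1,\dots,1)^{\mathsf T}$. The multiplicative relations of $\bm\lambda$ are the integer multiples of the vector $\bm u$ with $u_i=(-1)^{i-1}2^{d-i}$. On the orbit we have $\bm x^{\bm u}=\tau$, where $\tau:=2^{2^{d-1}}$. So $\overline\orb\ne\Qbar^d$, and every set defining $\overline\orb$ contains a nonzero polynomial.

Let $f=\sum f_{\bm a}\bm x^{\bm a}\in\Z[\bm x]$ be nonzero and vanish on $\orb$. Choose $\bm a$ with $f_{\bm a}\ne0$ and $a_1$ minimal. Linear independence of geometric sequences gives
\[
\sum_{s\ge0}f_{\bm a+s\bm u}\,\tau^s=0 .
\]
Hence $f$ has degree at least $2^{d-1}$, and $\tau$ divides $f_{\bm a}$. Thus $f_{\bm a}$ has more than $2^{d-1}$ bits, although the loop has size polynomial in $d$. Allowing rational coefficients does not help, since clearing denominators gives coefficients no longer than the original polynomial.\hfill$\blacktriangleleft$
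\end{example}

\section{Invariant Verification}

The length of the output does not prevent its use inside other polynomial-space procedures. As an illustration, we recover the $\PSPACE$ bounds for invariant verification from~\cite{AKSV}.

\begin{corollary}
Given a rational loop and a finite set $S\subseteq\Q[\bm x]$ in sparse representation, one can decide in $\PSPACE$ whether $\orb\subseteq V(S)$, and whether $\overline\orb=V(S)$.
\end{corollary}

\begin{proof}
Let $\delta\ge 3$ be the maximum of $D+1$ and the degrees in $S$. It is at most exponential in the input size. Form the matrix~\eqref{eq:E} with $\delta$ in place of $D$. Then $\orb\subseteq V(S)$ holds exactly when this matrix annihilates the coefficient vector of every polynomial in $S$. This is an $\NC$ computation on a string of exponential length, so it takes polynomial space.

For the reverse inclusion, $V(S)\subseteq\overline\orb$ holds exactly when, for each polynomial $f$ printed in Theorem~\ref{thm:main}, the system $S\cup\{1-x_0f\}$ has no zero in $\Qbar^{d+1}$. By Koll\'ar's theorem~\cite{Kollar}, polynomials $f_i$ of degree at most $\delta$ in $d+1$ variables have no common zero if and only if $1=\sum_i g_if_i$ for some $g_i$ of degree at most $\delta^{d+1}$. This is a linear system of exponential size. It is solvable exactly when the kernel of its augmented matrix contains a vector with nonzero last entry. After clearing denominators, Lemma~\ref{lem:kernel} decides this in polynomial space.
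\end{proof}

\section{Further Discussion}

\noindent\textbf{Sharper Degree Bounds.}
We have not tried to optimise the exponent $7d^2$. Its quadratic growth comes from applying Dirichlet's principle in dimension $d$ with a modulus $m$ that may itself be exponential in $d$. Any better bound can be substituted into Section~\ref{sec:complexity} without other changes.

\medskip\noindent\textbf{Several Updates.}
It is asked in~\cite{AKSV} whether the polynomial-space bound extends to loops with several commuting updates. Lemma~\ref{lem:near} applies to each update separately, so the present method is a natural starting point for that question.

\end{document}
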